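\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\X}{{\mathfrak W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb CP}}

\begin{document}

\title[Spaces of complex knots]{Stable range and rational cohomology of spaces of complex knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range in which the spaces of polynomial knots in $\C^k$, $k\ge4$, stabilize as the degree grows, and determine the whole stable rational cohomology ring for all $k\ge3$. Two leading coefficients of the knots are fixed; we show that stabilization fails if only one is.
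\end{abstract}

\maketitle

\section{Introduction}

Problem 1998-10 in V.I.~Arnold's collection \cite{A} calls for a complex version of the theory of finite type knot invariants. In response, V.A.~Vassiliev \cite{V} studied spaces of {\em complex knots}, that is, of injective polynomial maps $\C\to\C^k$, $k\ge3$, with nowhere vanishing derivative. He stated that their cohomology stabilizes as the degree grows, with no explicit bound on the degree. He also calculated the stable rational groups in dimensions below $8k-17$, and some integral ones. We find the exact stable range for $k\ge4$ and the stable rational cohomology in all dimensions. The space used in \cite{V} needs a correction, explained in Theorem \ref{open} below.
\medskip

Let $V_n$ be the space of polynomials in $z$ of degree $\le n$ without constant term, and $e_1,\dots,e_k$ a basis of $\C^k$. Put
$$Q(d,k)=z^de_1+z^{d-1}e_2+V_{d-2}^k .$$
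In any space of maps, the {\em discriminant} $\Sigma$ is the set of maps that are not knots. Let $K(d,k)=Q(d,k)\setminus\Sigma$. Adding a small multiple of $z^{d+1}e_3$ defines, up to homotopy, a {\em stabilization map} $K(d,k)\to K(d+1,k)$, see \S\ref{stabmap}. We treat these maps as inclusions and denote their telescope by $K(\infty,k)$.

\begin{theorem}\label{range}
Let $d'>d\ge4$.

1. If $k\ge4$, put
$$N=N(d,k)=(2k-7)\lceil d/2\rceil+2d-4 .$$
The homotopy and homology groups of the pair $(K(d',k),K(d,k))$ are trivial in dimensions $i<N$ and non-trivial in dimension $N$.

2. The groups $H_i(K(d',3),K(d,3))$ are trivial for $i<d-2$.
\end{theorem}

Thus for $k\ge4$ the cohomology groups of dimensions $\le s$ are stable once $d\ge\max\left(4,\frac{2s+12}{2k-3}\right)$, and the coefficient of $s$ cannot be lowered.

The stable groups are given by the following complex $\G$. For $v\ge0$, take the exterior algebra over $\Q$ on symbols $\omega_{ab}=\omega_{ba}$ and $\eta_{ab}=\eta_{ba}$, $1\le a,b\le v$, where $a=b$ is allowed for $\omega$ only. Impose the Arnold relations
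$$\xi_{ab}\xi_{bc}+\xi_{bc}\xi_{ca}+\xi_{ca}\xi_{ab}=0\qquad(\xi=\omega\mbox{ or }\eta;\ \ a,b,c\mbox{ distinct}).$$
A monomial is a graph with edges of two kinds. It is a {\em diagram} if each of the $v$ vertices belongs to an $\omega$-edge. Let $\G$ be the sum over $v$ of the $S_v$-coinvariants of the span of diagrams. A diagram with $\rho$ edges $\omega$ and $j$ edges $\eta$ has degree
\begin{equation}\label{deg}
(2k-1)\rho+j-2v .
\end{equation}
The differential is $\sum_{a<b}\partial_{ab}$, where $\partial_{ab}$ kills monomials not containing $\eta_{ab}$ and takes $\eta_{ab}\Gamma$ to $\Gamma$ with the vertices $a,b$ identified. So $\G$ is the sum of finite-dimensional complexes $\G_\rho$. Under disjoint union it is the free graded commutative algebra on the subcomplex $\G^{\rm conn}$ of connected diagrams.

\begin{theorem}\label{mthm}
For any $k\ge3$, the graded algebra $H^*(K(\infty,k),\Q)$ is isomorphic to $H^*(\G)$, that is, to the free graded commutative algebra on $H^*(\G^{\rm conn})$. Over $\Q$, the stable main spectral sequence $($see \S\ref{resol}$)$ degenerates at its first page.
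\end{theorem}

By the calculations in \cite[\S\S5--8]{V}, the first two rational classes of positive dimension on this page are $x$ of dimension $2k-5$ and $y$ of dimension $6k-12$.

\begin{corollary}\label{cor}
All classes $y^n$ and $xy^n$ are non-zero. In particular, the multiplication asked about in Problem 2 of \cite{V} is non-trivial. Also, $H^i(K(\infty,3),K(d,3);\Q)\ne0$ for $i=6\lfloor d/2\rfloor$, $d\ge4$.
\end{corollary}

Indeed, $x$ and $y$ are free generators, and $K(d,3)$ is an affine variety of dimension $3d-6<6\lfloor d/2\rfloor$. So the stable range is linear in $d$ also for $k=3$, but we do not find its slope.

In \cite{V} the ambient space is the space $P(d,k)$ of all $k$-tuples of monic polynomials of degree $d$. Up to a change of basis and the irrelevant constant terms, $Q(d,k)$ is obtained from it by fixing generic coefficients of $z^{d-1}$. This cannot be dispensed with.

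\begin{theorem}\label{open}
For $k\ge3$ and $d\ge4$, the set $\Sigma$ is not closed in $P(d,k)$, and the rank of $H^{2k-4}(P(d,k)\setminus\Sigma)$ is at least $\lfloor d/2\rfloor-1$.
\end{theorem}

Therefore Theorems 1 and 2 of \cite{V} do not hold literally. In $P(d,k)$ double points can escape to infinity, so the projection in \cite[\S2.3]{V} is not proper. The first page calculated in \cite{V} is that of the spaces $K(d,k)$, see \S\ref{terms}.

For holomorphic maps subject to conditions at single points, linear stable ranges go back to G.~Segal \cite{Se}; see \cite{book}, \cite{Au} for proofs by simplicial resolutions. The quotient of $\G$ by the diagrams with loops $\omega_{aa}$ is the complex used by G.~Arone and V.~Turchin \cite{AT} for smooth long embeddings $\R^2\to\R^{2k}$ modulo immersions. Their result, like the degeneration theorem for real knots \cite{LTV}, rests on formality of the little discs operads. Our proof uses logarithmic forms instead, in the spirit of the Kontsevich integral \cite{Ko}.

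\subsection{Notation}
$\bar H_*$ is Borel--Moore homology, $H^*_c$ is cohomology with compact supports, and $X^+$ is the one-point compactification of $X$. We write $B(X,n)$ for the space of $n$-element subsets of $X$, and $\pm\Z$, $\pm\Q$ for its sign local systems.

\subsection{Work plan}
In \S\ref{sr} we recall the resolution of the discriminant and estimate the dimension of the set where interpolation fails. Theorem \ref{range} is proved in \S\ref{prostab}. The proof of Theorem \ref{mthm} occupies \S\S\ref{terms}--\ref{mult}, which treat the first page, the differentials and the multiplication. Theorem \ref{open} is proved in \S\ref{proopen}.

\section{Elementary conditions and the main spectral sequence}\label{sr}

\subsection{Elementary conditions}
As in \cite{V}, let $\X\cong\C^2$ be the space of unordered pairs $\chi=\{\alpha,\beta\}$ of complex numbers. Put $|\chi|^2=|\alpha|^2+|\beta|^2$ and
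$$\ell_\chi(\varphi)=\frac{\varphi(\alpha)-\varphi(\beta)}{\alpha-\beta},\qquad \ell_{\{\alpha,\alpha\}}(\varphi)=\varphi'(\alpha).$$
A map $f$ satisfies the {\em elementary condition} $\chi$ if $\ell_\chi(f)=0$. Let $Z(f)$ be the set of such $\chi$. Knots are the maps with $Z(f)=\varnothing$.

\begin{lemma}\label{proper}
Suppose that, in a continuous family of polynomial maps $f$, two fixed linear combinations of the components have constant degrees $n$ and $n-1$. Then the sets $Z(f)$ are locally uniformly bounded and have at most $n^2$ elements.
\end{lemma}

\begin{proof}
We have $\ell_\chi(z^n)-\alpha\ell_\chi(z^{n-1})=\beta^{n-1}$, and similarly with $\alpha,\beta$ exchanged. So the leading forms of the two corresponding equations in $\alpha,\beta$ have no common zero except the origin. This gives boundedness, and then B\'ezout's theorem applies.
\end{proof}

\subsection{Gaps}
A finite system $S\subset\X$ is a graph with vertices in $\C$, possibly with loops $\{\alpha,\alpha\}$. Its {\em rank} is the rank of the functionals $\ell_\chi$, $\chi\in S$, on $\C[z]$. The system is {\em independent} if they are linearly independent, that is, if the graph has no cycles other than loops.

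The polynomials satisfying $S$ form an algebra $A_S$. A {\em gap} of $S$ is a positive integer which is not the degree of an element of $A_S$. The rank of $S$ on $V_n$ equals the number of gaps $\le n$. The next lemma is an elementary version of the dimension count for strata of meromorphic differentials by period coordinates, cf.~\cite{GT}.

\begin{lemma}\label{gaps}
If $F$ is a gap of an independent system of $\rho$ conditions, then $F\le2\rho-1$. The independent systems with $\rho$ edges, $v$ vertices and a gap $F$ form a set of complex dimension at most $v+\rho-F\le3\rho-F$.
\end{lemma}

\begin{proof}
Fix the abstract graph and let $x=(x_1,\dots,x_v)$ be the positions of its vertices. The span of the $\ell_\chi$ consists of the functionals
$$\ell(\varphi)=\sum_a\big(r_a\varphi(x_a)+s_a\varphi'(x_a)\big),$$
where the $r_a$ sum to zero over each component, and $s_a=0$ unless there is a loop at $a$. Thus $(r,s)$ runs over a $\rho$-dimensional space not depending on $x$. Put $\Psi(x,r,s)=\ell|_{V_F}\in V_F^*$. The number $F$ is a gap if and only if some such $\ell$ vanishes on $V_{F-1}$ and has $\ell(z^F)=1$. Fix such a point $(x,r,s)$.

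Let $\Pi=\prod(z-x_a)^{n_a}$, where $n_a=2$ if $s_a\ne0$, $n_a=1$ if $s_a=0\ne r_a$, and $n_a=0$ otherwise. The non-zero functional $\ell$ kills all multiples of $\Pi$ and all polynomials of degree $<F$. Hence $F<\deg\Pi\le2\rho$.

Let $\varphi\in V_F$ be annihilated by the image of $d\Psi$. Variations of $s$ give $\varphi'(x_a)=0$ at all loops, and the variation of $x_a$ gives $r_a\varphi'(x_a)+s_a\varphi''(x_a)=0$. So $\Pi$ divides $\varphi'$, whence $\varphi=0$. Thus $\Psi$ is a submersion along the fiber in question, and this fiber has dimension $v+\rho-F$.
\end{proof}

\subsection{Simplicial resolution}\label{resol}
We use the construction of \cite{book}, \cite{V} in the following form. Let $\E\subset V_n^k$ be a locally compact semialgebraic set, to which Lemma \ref{proper} applies near every point. Then $\Sigma$ is closed in $\E$. Let $\sigma$ be the space of pairs $(f,m)$, where $f\in\E$ and $m$ is a probability measure on $Z(f)$, with the topology of weak convergence. The projection $\sigma\to\Sigma$ is proper and its fibers are simplices, so $H_c^*(\Sigma)\cong H_c^*(\sigma)$.

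A {\em flat} is a subspace $L\subset V_n^*$ spanned by some functionals $\ell_\chi$. Its {\em gaps} are the $\dim L$ numbers in $[1,n]$ that are not degrees of elements of $L^\perp\subset V_n$. Let $L(m)$ be the flat spanned by the support of $m$. The sets $\sigma_\rho=\{\dim L(m)\le\rho\}$ are closed. On $\sigma^\rho=\sigma_\rho\setminus\sigma_{\rho-1}$ the map
$$\phi:\sigma^\rho\to{\rm Gr}_\rho(V_n^*),\qquad\phi(f,m)=L(m),$$
is continuous. Both facts hold because the support of a limit measure lies in the limit of the supports.

The fiber $\phi^{-1}(L)$ is $\E(L)\times\Delta(L)$. Here $\E(L)=\E\cap(L^\perp)^k$, and $\Delta(L)$ is the union of those open faces of the simplex on $\{\chi:\ell_\chi\in L\}$ whose vertices span $L$. This simplex is finite if $\E(L)\ne\varnothing$. By Folkman's theorem on geometric lattices, $\bar H_*(\Delta(L))$ is free and concentrated in dimension $\rho-1$. It is the summand of the Orlik--Solomon algebra corresponding to $L$, see \cite[Chapters 3, 4]{OT}.

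For $\E=Q(d,k)$ and $D=k(d-2)$, Alexander duality gives the {\em main spectral sequence}. It converges to $\tilde H^*(K(d,k))$, and the $\rho$-th column of its first page has the group $\bar H_{2D-1-i}(\sigma^\rho)$ in total degree $i$. If $\E(L)\ne\varnothing$, then $d$ and $d-1$ are not gaps of $L$, so $\E(L)$ has codimension $k\rho$. The flats depend on at most $2\rho$ complex parameters. By the Leray spectral sequence of $\phi$,
\begin{equation}\label{wedge}
\mbox{the $\rho$-th column is trivial in degrees }i<(2k-5)\rho .
\end{equation}

\section{Proof of Theorem \ref{range}}\label{prostab}

\subsection{The stabilization map}\label{stabmap}
Put
$$T=\{(t,b)\in[0,\infty)\times\C^k:\ t>0\mbox{ or }{\rm Re}\,b_2>0\}.$$
In this section $\E\subset V_{d+1}^k$ is the set of maps
$$tz^{d+1}e_3+z^de_1+z^{d-1}b+u,\qquad(t,b)\in T,\quad u\in V_{d-2}^k .$$
It is a manifold with boundary, of real dimension $e=2k(d-1)+1$. Lemma \ref{proper} applies to the components $f_3,f_1$ where $t>0$, and to $f_1,f_2$ where $b_2\ne0$.

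Let $U=\E\setminus\Sigma$. Linear changes of coordinates in $\C^k$ identify $\partial U$ with $\{{\rm Re}\,b_2>0\}\times K(d,k)$, and the interior of $U$ with $(0,\infty)\times K(d+1,k)$. A manifold is homotopy equivalent to its interior, so the inclusion $\partial U\subset U$ defines a map $K(d,k)\to K(d+1,k)$. This is the stabilization map. On a compact set it is given by adding $tz^{d+1}e_3$ with small $t>0$.

Both $T$ and $\partial T$ are convex and non-empty, hence $H_c^*(T)=0$ and $H^*_c(\E)=0$. By Lefschetz duality, with any constant coefficients,
\begin{equation}\label{dual}
H_i(K(d+1,k),K(d,k))\cong H_c^{e-i}(U)\cong H_c^{e-1-i}(\sigma).
\end{equation}
We say that $H_c^{e-1-i}(\sigma^\rho)$ {\em contributes in dimension} $i$.

\subsection{The estimate}
Let $L\subset V_{d+1}^*$ be a flat of dimension $\rho$. If $d$ is a gap, or both $d-1$ and $d+1$ are gaps, then $\E(L)$ is empty. If none of these three numbers is a gap, then $\E(L)$ is the product of $T$ and a vector space, so $H_c^*(\E(L))=0$. Two kinds of flats remain, and for both $\rho\le d-1$.
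\smallskip

{\em First kind:} $d-1$ is a gap, $d$ and $d+1$ are not. Then $b_2=0$ on $\E(L)$, so $t>0$, and $\E(L)\cong(0,\infty)\times(L^\perp\cap V_{d-1})^k$ is an open cell of dimension $e-2k\rho$. By Lemma \ref{gaps}, $\rho\ge\lceil d/2\rceil$ and these flats depend on at most $3\rho-d+1$ complex parameters.
\smallskip

{\em Second kind:} $d+1$ is a gap, $d-1$ and $d$ are not. Then $t=0$, and $\E(L)\cong\{{\rm Re}\,b_2>0\}\times(L^\perp\cap V_{d-2})^k$ is an open cell of dimension $e-1-2k(\rho-1)$. By Lemma \ref{gaps}, $\rho-1\ge\lceil d/2\rceil$ and these flats depend on at most $3\rho-d-1$ complex parameters.
\smallskip

So the Leray spectral sequence of $\phi$ with compact supports has at most two non-zero rows, one for each kind. Adding the dimension of the cell, the number $\rho-1$, and the real dimension of the set of flats, we see that these rows contribute only in dimensions
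\begin{align}
i&\ge(2k-7)\rho+2d-2, & \lceil d/2\rceil&\le\rho\le d-1,\label{k1}\\
i&\ge(2k-7)(\rho-1)+2d-4, & \lceil d/2\rceil&\le\rho-1\le d-2,\label{k2}
\end{align}
respectively. For $k\ge4$ this gives $i\ge N+2$ for the first kind and $i\ge N$ for the second. For $k=3$ it gives $i\ge d-2$. These bounds grow with $d$, so all the vanishing statements for homology in Theorem \ref{range} follow from (\ref{dual}).

\subsection{The estimate is exact}
Now let $k\ge4$ and $\rho=\lceil d/2\rceil+1$.

\begin{lemma}\label{example}
If $d\ge4$ and $d\ne5$, there is an independent system $S$ of $\rho$ conditions whose largest gap is $d+1$, such that $d-1,d$ are not gaps and $A_S$ is generated by its elements of degree $\le d$.
\end{lemma}

\begin{proof}
Let $d=6$ or $d\ge8$, and $\nu=\lfloor d/2\rfloor$. Then $\rho+\nu=d+1$, $\nu\ge3$ and $\nu<\rho\le2\nu-2$. Take a primitive $\nu$-th root of unity $\lambda$, and let $S$ consist of the $\rho$ disjoint pairs $\{x,\lambda x\}$, $x^\rho=1$. A polynomial $\sum c_nz^n$ satisfies $S$ if and only if $\sum c_n(\lambda^n-1)=0$ over each residue class of $n$ modulo $\rho$. So each class contains one gap, its least positive element not divisible by $\nu$. The positive non-gaps are therefore $\nu$ and all $n>\rho$ except $\rho+\nu$. Each of them is obtained by adding a multiple of $\nu$ to one of the numbers
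$$\nu,\quad\rho+1,\dots,\rho+\nu-1,\quad(\rho+1)+(2\nu-1).$$
Since $\rho<2\nu-1\le d$, the semigroup of degrees is generated by its elements $\le d$. Hence so is $A_S$.

For $d=4$ take $\{0,0\}$, $\{\lambda,\lambda^2\}$, $\{-\lambda,-\lambda^2\}$ with $\lambda=e^{2\pi i/3}$. Then $A_S$ contains $z^3$ and $z^4+z^2$. They generate an algebra missing at most the degrees $1,2,5$. It equals $A_S$, which has codimension 3.

For $d=7$ take two edges connecting the three cube roots of 1, and loops at the three roots of $5z^3=2$. Then $A_S$ contains
$$\varphi_5=z^5-z^2,\qquad\varphi_6=5z^6-4z^3,\qquad\varphi_7=5z^7-z^4-4z .$$
As $5\varphi_5\varphi_7-\varphi_6^2=10z^9+\dots$, they generate an algebra missing at most the degrees $1,2,3,4,8$. It equals $A_S$, which has codimension 5.
\end{proof}

Let $Y$ be the closure of the set of $\rho$-dimensional flats of the second kind. We know that $\dim_\C Y\le\delta:=3\rho-d-1$.

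\begin{lemma}\label{piece}
$Y$ has a smooth irreducible Zariski open subset $Y^\circ$ of dimension $\delta$, consisting of flats of the second kind, over which $\phi$ is a fiber bundle and the local system $\bar H_{\rho-1}(\Delta(L),\Z_2)$ has a non-zero section.
\end{lemma}

\begin{proof}
Let $d\ne5$. Let $M\subset B(\X,\rho)$ consist of the systems of rank $\rho$ on $V_{d+1}$ and of rank $\rho-1$ on both $V_d$ and $V_{d-2}$. It is open in the locus where a $\rho\times d$ matrix has rank $<\rho$, so its components have dimension at least $2\rho-(d-\rho+1)=\delta$. By Lemma \ref{gaps}, their dimension is exactly $\delta$, and their generic points consist of $\rho$ disjoint pairs of distinct points.

The condition that $A_S\cap V_d$ generates $A_S$ is Zariski open on $M$. Indeed, choose locally an algebraic frame of $A_S\cap V_d$ containing monic polynomials $\varphi,\psi$ of degrees $d,d-1$. The products $\varphi^a\psi^b$, $0\le b<d$, are monic, and their degrees are distinct and include all large integers. So the quotient of $\C[z]$ by their span has a fixed finite monomial basis. In this basis all products of elements of the frame have regular coordinates. Thus the codimension of the generated algebra is upper semicontinuous, and our condition says that it takes the least possible value $\rho$.

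Take a generic $S$ in a component of $M$ containing the system of Lemma \ref{example}, and let $L$ be its flat. If $\ell_\chi\in L$, then the generators of $A_S$ satisfy $\chi$, hence all of $A_S$ does. As $S$ consists of disjoint pairs, this forces $\chi\in S$. So $S\mapsto L$ is birational onto a component of $Y$, and $\Delta(L)$ is generically an open simplex. Its fundamental class modulo 2 is the required section.

Now let $d=5$, so that $\rho=4$, $\delta=6$. Consider the six-dimensional space of pairs $(\varphi,\psi)\in(z^5+V_3)\times(z^4+V_3)$. The variety of pairs together with a condition that they satisfy is smooth, and is finite of degree $4\cdot3/2$ over this space. So a generic pair satisfies six distinct conditions.

Suppose that four of them are dependent on $V_6$. If they contain a cycle, the pair has a triple point, and such pairs depend on $3+1+1$ parameters. Otherwise they form an independent system with a gap $\ge7$. By Lemma \ref{gaps} this gap is 7 and the system depends on at most five parameters. Since $4,5$ are not gaps, $1,2,3$ must be gaps, so the system determines $(\varphi,\psi)$. Thus for a generic pair any four of the six conditions span the flat $L=\langle\varphi,\psi\rangle^\perp$, and $\Delta(L)$ is a 5-simplex without its 2-skeleton. The sum of all its 3-faces is invariant under permutations. It is non-zero in $\bar H_3(\Delta(L),\Z_2)$, because its boundary is the sum of all 2-faces, a non-zero class of the 2-skeleton.
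\end{proof}

\begin{proof}[End of the proof of Theorem \ref{range}]
Use coefficients $\Z_2$. Let $\mathcal R$ be the sheaf $R^q\phi_!\Z_2$ giving the row of the second kind. Removing $\overline{Y^\circ}\setminus Y^\circ$ from $Y$ does not change $H_c^{2\delta}(Y,\mathcal R)$ and makes $Y^\circ$ open and closed. So this group has the direct summand $H_c^{2\delta}(Y^\circ,\mathcal R)$, which is non-zero by Lemma \ref{piece} and Poincar\'e duality. It contributes in dimension $N$.

By (\ref{k1}) and (\ref{k2}), no row of any term contributes in dimension $N-1$, and no term $\sigma^{\rho'}$ with $\rho'<\rho$ contributes in dimension $N+1$. So our group survives in the Leray spectral sequence, where it lies in the upper row. It also survives in the spectral sequence of the filtration of $\sigma$, whose differentials raise $\rho$ and lower $i$ by 1. Hence $H_N(K(d+1,k),K(d,k))\ne0$.

Since $N(d+1,k)\ge N(d,k)+2$, the exact sequence of a triple gives the same for all $d'>d$. Finally, $\Sigma$ has complex codimension $k-2\ge2$ in $Q(d,k)$, so our spaces are simply connected and the Hurewicz theorem applies.
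\end{proof}

\section{The filtration terms in the stable range}\label{terms}

We return to $\E=Q(d,k)$. Coefficients are rational unless indicated otherwise. Let $\Lambda^\rho$ be the space of probability measures on $\X$ whose support is a finite system of rank $\rho$; it is denoted by $\Lambda_\rho\setminus\Lambda_{\rho-1}$ in \cite{V}.

Let $G$ be an abstract graph of rank $\rho$ with $v$ vertices, none of them isolated, and $\Delta^G$ the closed simplex on its edges. A point of $(\CP^1)^v\times\Delta^G$ defines a measure on ${\rm Sym}^2\CP^1$. The rank cannot rise when vertices collide, and it drops when all edges at a vertex are removed. Hence the points that give elements of $\Lambda^\rho$ form an open set, contained in $\C^v\times\Delta^G$. There are finitely many graphs $G$, so $\Lambda^\rho$ is locally compact, supports are locally bounded on it, and we get continuous maps
$$\kappa_G:(\CP^1)^v\times\Delta^G\to(\Lambda^\rho)^+ .$$

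If $d\ge2\rho+3$, then by Lemma \ref{gaps} independent systems of at most $\rho+1$ conditions stay independent on $V_{d-2}$. So $\sigma^\rho$ is a bundle of complex affine spaces of dimension $D-k\rho$ over $\Lambda^\rho$. The $\rho$-th column of the first page then consists of the groups $\bar H_{2k\rho-1-i}(\Lambda^\rho)$.

Let $\Lambda_0^\rho\subset\Lambda^\rho$ be the open set of measures whose support has no loops, and $\G^0$ the quotient of $\G$ by the diagrams with loops.

\begin{proposition}\label{first}
$\bar H_{2k\rho-1-i}(\Lambda^\rho)\cong H^i(\G_\rho)$, and the restriction map $\bar H_*(\Lambda^\rho)\to\bar H_*(\Lambda_0^\rho)$ is injective.
\end{proposition}

\begin{proof}
Filter $\Lambda^\rho$ by the number $v$ of vertices of the support. The $v$-th stratum is $(C_v\times\coprod\Delta(L))/S_v$. Here $C_v$ is the ordered configuration space of $\C$, and $L$ runs over the rank $\rho$ flats of the complete graph with loops on $v$ vertices that cover all vertices. By Arnold's theorem, $\bar H_{2v-j}(C_v)=H^j(C_v)$ is the degree $j$ part of the algebra of symbols $\eta$. The sum of the groups $\bar H_{\rho-1}(\Delta(L))$ is the span of the degree $\rho$ monomials in symbols $\omega$ that cover all vertices. So the page $E^1$ of this filtration is $\G_\rho$, with the grading (\ref{deg}).

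To find $d^1$, use the filtered maps $\kappa_G$ for independent graphs $G$. In $\C^v$, the boundary of a class of $\bar H_*(C_v)$ in the next stratum is the sum of its residues along the diagonals $x_a=x_b$. Over such a diagonal, $\Delta^G$ goes to the simplex of the graph with $a,b$ identified, or to the base point if the rank drops. Thus $d^1=\sum\partial_{ab}$.

The map $z\mapsto z^2$ acts on measures, raising neither the rank nor $v$. So it defines a filtered self-map of $(\Lambda^\rho)^+$. (This is the usual source of Hodge type splittings, cf.~\cite{AT}.) It acts on $E^1$ through its action on $C_v^+$. In the resolution of the arrangement of diagonals in $\C^v$, the group $\bar H_{2v-j}(C_v)$ comes only from the fundamental classes of the diagonal subspaces $\C^{v-j}$. Hence the action on it is multiplication by $2^{v-j}$. The differential $d^r$ lowers $v$ by $r$ and $2v-j$ by 1, so it changes $v-j$ by $r-1$. It therefore vanishes for $r\ge2$, which proves the first statement.

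Our self-map preserves the closed set of measures with loops. So the same argument applies to $\Lambda_0^\rho$, with $E^1=\G^0_\rho$. The second statement now follows from the next lemma.
\end{proof}

\begin{lemma}
The map $H^*(\G)\to H^*(\G^0)$ is injective.
\end{lemma}

\begin{proof}
Both complexes are free algebras on their connected parts, so we consider only connected diagrams. For $\rho=1$ these are $\omega_{12}$, $\eta_{12}\omega_{12}$ and the differential $\omega_{11}$ of the latter, and the statement is clear. For $\rho\ge2$ we show that the diagrams with loops span an acyclic complex.

Filter it by the number $b\ge1$ of loops. The associated graded differential $\partial_0$ omits the terms creating a new loop. Consider also the complex, with the differential $\partial_0$, of connected diagrams in which one loop is marked. We treat a marked loop at $a$ as a new odd symbol $\omega_a^*$. Summing over all ways to mark a loop and forgetting the mark are chain maps, and their composition is multiplication by $b$. So it suffices to prove that the marked complex is acyclic.

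Filter it by the number $w\ge1$ of vertices belonging to unmarked $\omega$-edges. The mark is either at one of these vertices or at an additional vertex $*$. The part of $\partial_0$ preserving $w$ contracts the $\eta$-edges at $*$. We have
$$H^*(C_{w+1})=H^*(C_w)\oplus\bigoplus_{a=1}^w\eta_{*a}H^*(C_w).$$
The first summand gives no connected diagrams. The summand with $\eta_{*a}$ is mapped isomorphically to the diagrams with the mark at $a$, and connectedness is preserved. So the associated graded complex is acyclic.
\end{proof}

\begin{remark}
We use only the rational ranks found in \cite{V}, because the 2-torsion there needs a correction. The differential $\Z_2\to\Z_2$ in \cite[\S6]{V} factors through the Gysin map $H^1(H,\pm\Z)\to H^3(B(\X,2),\pm\Z)$, where $H\cong\C\times B(\C,2)$ is the hypersurface of pairs of conditions with a common vertex. The source is generated by a class restricted from $B(\X,2)$, and $H$ is the divisor of a function, the resultant. So this differential is zero. The second column thus consists of $\Z_2,\Z_2,\Z_6$ in degrees $4k-9,4k-8,4k-7$.
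\end{remark}

\section{Degeneration of the main spectral sequence}\label{degen}

Fix $R$ and let $d$ be large compared with $R$. Write $f=(\bar f,g)$, where $\bar f\in Q(d,k-1)$ and $g\in V=V_{d-2}$. Let $\I\subset Q(d,k-1)$ be the open set of immersions. A subscript $\I$ denotes the part of the resolution lying over $\I\times V$.

\subsection{Restriction to immersions}

\begin{proposition}\label{inj}
For $\rho\le R$, the restriction $\bar H_*(\sigma^\rho)\to\bar H_*(\sigma^\rho_\I)$ is injective.
\end{proposition}

\begin{proof}
Consider the projection $\psi:\sigma_\I^\rho\to\Lambda_0^\rho$. Its fiber $U_m$ is the complement in the affine space $\E(L)$, $L=L(m)$, of the set where $\bar f'$ has a zero. Resolve this set as in \S\ref{resol}, by measures on the zeros of $\bar f'$. Filter it by the rank $b$ of the corresponding loop conditions modulo $L$.

The flats of the $b$-th term depend on at most $b$ parameters and impose $(k-1)b$ equations, so this term contributes to $H^i(U_m)$ only for $i\ge(2k-5)b$. If $2(\rho+b)+3\le d$, then up to a shift its homology is $\bar H_*(B(\C,b),\pm\Q)$, which is zero for $b\ge2$, see \cite[\S I.4]{book}. Hence, in a range of dimensions that tends to infinity with $d$, the cohomology of $U_m$ has a basis $1,c$. Here $c\in H^{2k-5}$ is the linking number with the variety $\{(f,x):\bar f'(x)=0\}$. It is restricted from a class defined in the same way on all of $\I\times V$.

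Let $q=2(D-k\rho)$. The Leray spectral sequence of $\psi$ with compact supports has the rows $q$ and $q-(2k-5)$. All other non-zero rows are so far below them, compared with $\dim\Lambda^\rho$, that no differential reaches them from these two. Thus the row $q-(2k-5)$ consists of permanent cycles. Multiplication by $c$ commutes with differentials up to sign, and maps this row isomorphically onto the row $q$ by Poincar\'e duality in $U_m$. So the row $q$ also consists of permanent cycles, and the edge map $H_c^{p+q}(\sigma_\I^\rho)\to H_c^p(\Lambda_0^\rho)$ is onto.

This edge map is extension by zero to the whole affine bundle over $\Lambda^\rho_0$, followed by the Thom isomorphism. It remains to dualize and apply Proposition \ref{first}.
\end{proof}

\subsection{Splitting over immersions}
We need the following theorem of Brieskorn and Orlik--Solomon, see \cite[Chapters 3, 5]{OT}. For the complement of finitely many complex hyperplanes $\ell=0$, the algebra generated by the forms $d\log\ell$ maps isomorphically onto the cohomology. Its relations in degree $i$ depend only on which sets of at most $i+1$ functionals $\ell$ are linearly dependent.

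\begin{proposition}\label{split}
The rational spectral sequence of the filtered space $\sigma_{R,\I}$ degenerates at its first page.
\end{proposition}

\begin{proof}
We may use complex coefficients. Let $p:(\I\times V)\setminus\Sigma\to\I$ be the projection. Its fiber is the complement in $V$ of the hyperplanes $\ell_\chi=0$, $\chi\in Z(\bar f)$. Put $\mathcal C=Rp_!\C[2\dim V]$.

The fiber of $\sigma^\rho_\I$ over $\bar f$ is a finite disjoint union of spaces $\C^{\dim V-\rho}\times\Delta(L)$. So the derived direct image with proper supports of its constant sheaf, shifted by $[2\dim V-1]$, is a single sheaf in degree $-\rho$. It follows that the same direct image for $\sigma_{R,\I}$ is the truncation of $\mathcal C$ to the degrees $[-R,-1]$, and these sheaves are its cohomology sheaves. It suffices to show that $\tau^{\ge-R}\mathcal C$ is the direct sum of its shifted cohomology sheaves, since then $\dim H_c^*(\sigma_{R,\I})=\sum_{\rho\le R}\dim H_c^*(\sigma_\I^\rho)$.

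For $\bar f\in\I$ the graph $Z(\bar f)$ has no loops, so its functionals $\ell_\chi$ are defined on the space $\mathbb F$ of all continuous functions $\C\to\C$. Call an ordered affine simplex $s=(g_0,\dots,g_i)$ in $\mathbb F$ {\em admissible} at $\bar f$ if none of these functionals has a zero on it. Call it {\em rigid} at $\bar f$ if, in addition, all $g_a$ are constant near each vertex of $Z(\bar f)$. By Lemma \ref{proper}, both conditions are open in $\bar f$.

Let $\mathcal S$ be the complex of sheaves on $\I$ whose term of degree $-i$ is $\bigoplus_s\C_{O(s)}$, with the simplicial differential. Here $s$ runs over the $i$-simplices, and $\C_{O(s)}$ is the constant sheaf on the set where $s$ is admissible, extended by zero. Define $\mathcal S'\subset\mathcal S$ by taking only simplices in $V$, and $\mathcal S''\subset\mathcal S$ by replacing ``admissible'' with ``rigid''.

The stalks of these three complexes are the complexes of affine chains in complements of arrangements. The ambient spaces are $\mathbb F$, $V$, and the space of functions constant near the vertices of $Z(\bar f)$. In the first and third cases we can pass to the limit over large finite-dimensional subspaces, and the dependent sets are those containing a cycle. By Lemma \ref{gaps}, the same is true in $V$ for sets of at most $R+1$ elements. So $\mathcal S''\to\mathcal S$ is a quasi-isomorphism, and $\mathcal S'\to\mathcal S$ becomes one after $\tau^{\ge-R}$.

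Further, $\mathcal S'\simeq\mathcal C$. Indeed, subanalytic chains form a soft resolution of $\C_V[2\dim V]$, see \cite[\S9.2]{KS}. Its pull-back is $p_!$-acyclic and so computes $\mathcal C$. A simplex $s$ in $V$ gives a section of it with proper support over $O(s)$. The resulting map $\mathcal S'\to\mathcal C$ is a quasi-isomorphism on stalks.

It remains to split $\mathcal S''$. Let $Z_i$ be the space of tuples $(\bar f,\chi_1,\dots,\chi_i)$ with $\chi_a\in Z(\bar f)$. It is finite over $\I$; let $\mathcal F_i$ be the direct image of its constant sheaf. To an $i$-simplex $s$ assign the function
$$(\bar f,\chi_1,\dots,\chi_i)\mapsto\int_s d\log\ell_{\chi_1}\wedge\dots\wedge d\log\ell_{\chi_i}.$$
It is locally constant where $s$ is rigid. Indeed, $d\log\ell_\chi=d\log(g(\alpha)-g(\beta))$ as a form in $g$, and small motions of $\alpha,\beta$ do not change $g(\alpha),g(\beta)$. By the Stokes formula we get a map of complexes $\mathcal S''\to\bigoplus\mathcal F_i[i]$, whose target has zero differential.

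On each stalk, integration identifies homology with the dual of the space of logarithmic forms. So our map is injective on cohomology sheaves, and every chain has the same image as some cycle. Thus it is a quasi-isomorphism onto its image, which has zero differential.
\end{proof}

By Propositions \ref{inj} and \ref{split}, the first page of the Borel--Moore spectral sequence of $\sigma_R$ embeds in that of a degenerate one. Hence all its differentials vanish. By (\ref{wedge}), the columns with $\rho>R$ do not affect degrees $\le R$. Since $R$ is arbitrary, Theorem \ref{range} and Proposition \ref{first} give
\begin{equation}\label{betti}
\dim H^i(K(\infty,k))=\dim H^i(\G)\quad\mbox{for all }i .
\end{equation}

\section{The multiplication}\label{mult}

Here we allow the two leading coefficients to be any pair of independent vectors. The linear automorphisms taking one such pair to another form a connected set. So the corresponding spaces of knots are identified canonically up to homotopy.

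\begin{proposition}\label{hspace}
For any $d$ and all large $n$ there is a map $\mu:K(d,k)\times K(d,k)\to K(n,k)$ whose restriction to each factor is homotopic to the stabilization map.
\end{proposition}

\begin{proof}
Let $C$ be a compact deformation retract of the semialgebraic set $K(d,k)$. Write its points as $f^0+u$, where $f^0=z^de_1+z^{d-1}e_2$. Put $w_2=d-1$ and $w_a=d$ for $a\ne2$. Let $u_\varepsilon$ have the components $\varepsilon^{w_a}u_a(z/\varepsilon)$ for $\varepsilon>0$, and be zero for $\varepsilon=0$. We use the following local fact.
\smallskip

$(*)$ {\em Let $G$ run over a compact set of polynomial maps of the form $f^0+O(z^{d+1})$, and $\theta$ over a compact set of polynomials with $\theta(0)=1$, all of bounded degree. There is $r>0$ such that for $f^0+u\in C$ the map $G+\theta u_\varepsilon$ satisfies no condition $\chi$ with $0<\max(\varepsilon,|\chi|)<r$.}
\smallskip

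Otherwise take a sequence of counterexamples with $h=\max(\varepsilon,|\chi|)\to0$. Substitute $hz$ for $z$ and divide the $a$-th component by $h^{w_a}$. A subsequence converges to a map $f^0+u_\varepsilon$ satisfying a condition $\chi$ with $\max(\varepsilon,|\chi|)=1$. This is impossible, since $f^0+u_\varepsilon$ is a knot for $\varepsilon>0$, and $f^0$ satisfies only $\{0,0\}$.

Call a map $G\in V_n^k$ a {\em model} if its two leading coefficients are independent, $G=f^0+O(z^{d+1})$, and $G$ satisfies only the condition $\{0,0\}$. By $(*)$ and Lemma \ref{proper}, the models form an open subset of an affine space. It is constructible, hence connected. For the same reasons $u\mapsto G+u_\varepsilon$ maps $C$ to knots for small $\varepsilon>0$, and the homotopy class $\iota_n$ of this map does not depend on $G$ or $\varepsilon$.

If a vector $c$ is independent of the leading coefficients of $G$, then $G+tz^{n+1}c$ is a model for small $t>0$, and $\varepsilon$ can be chosen uniformly down to $t=0$. So $\iota_{n+1}$ is the stabilization of $\iota_n$. Since $\iota_d$ is homotopic to the inclusion, $\iota_n$ is the stabilization map.

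For large $n$, choose a generic $G\in Q(n,k)$ such that both $G(z)$ and $G(1+z)-G(1)$ have the form $f^0+O(z^{d+1})$. By Hermite interpolation, every condition other than $\{0,0\}$ and $\{1,1\}$ imposes $k>2$ equations on such maps, so $G$ satisfies none of them. Take $\theta$ of degree $\le 2d+1$ with $\theta\equiv1$ modulo $z^{d+1}$ and $\theta\equiv0$ modulo $(z-1)^{d+1}$, and put
$$\mu(u,u')=G+\theta\,u_\varepsilon(z)+(1-\theta)\,u'_{\varepsilon'}(z-1).$$
By Lemma \ref{proper} and $(*)$, applied at 0 and at 1, this is a knot for all small $\varepsilon,\varepsilon'>0$, and a model for $\varepsilon=0<\varepsilon'$. Fix $u'$ and $\varepsilon'$, decrease $\varepsilon$, and deform $\theta$ linearly to 1 in the second summand. This is a homotopy from $\mu(\cdot,u')$ to $\iota_n$. The other factor is treated in the same way after a translation of $z$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{mthm}]
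Let $A=H^*(K(\infty,k))$. In any given range of degrees, for large $d$, the map $\mu^*$ is a multiplicative map $A\to A\otimes A$. It has the form $a\mapsto a\otimes1+1\otimes a+\sum a'\otimes a''$ with $a',a''$ of positive degrees. Hopf's theorem says that a connected graded commutative $\Q$-algebra of finite type with such a map is free. Its proof \cite[Theorem 3C.4]{H} excludes a relation of degree $s$ using the map only in degrees $\le s$. So $A$ is free. A free graded commutative algebra is determined by its Poincar\'e series, hence (\ref{betti}) gives $A\cong H^*(\G)$.
\end{proof}

\section{Proof of Theorem \ref{open}}\label{proopen}

Subtract the first component from the others. Then $P=P(d,k)$ consists of the maps with $f_1$ monic of degree $d$ and $\deg f_a\le d-1$ for $a\ge2$. The set $Z=\{(f,\chi):\ell_\chi(f)=0\}$ is an affine bundle over $\X$. Put $n=\lfloor d/2\rfloor$ and $\zeta=e^{2\pi i/d}$.

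\subsection{Cocycles}
The zero set of $\ell_\chi(z^d)$ consists of the $n$ curves $\{\alpha,\zeta^j\alpha\}$, $\alpha\in\C$, $1\le j\le n$. They meet only at $\{0,0\}$. Choose disjoint closed regions $\Omega_j\subset\X$ with smooth boundaries which, outside a compact set, are neighborhoods of these curves invariant under real dilations.

Far out on $\partial\Omega_j$ we have $|\ell_\chi(z^d)|\ge{\rm const}\cdot|\chi|^{d-1}$ with a positive constant. So the part $W_j$ of $Z$ over $\partial\Omega_j$ is mapped properly to $P$. It is an oriented manifold of real dimension $\dim_\R P-2k+3$, and its image lies in $\Sigma$. The linking number with it is a class $\xi_j\in H^{2k-4}(P\setminus\Sigma)$.

\subsection{Cycles}
Over the set where $\deg f_2=d-1$, the map $Z\to P$ is finite by Lemma \ref{proper}. It is generically injective. Indeed, any two conditions are independent on $V_3$, so $f_3$ can be chosen to satisfy any one of the conditions satisfied by $(f_1,f_2)$ and no other. Hence there is a dense Zariski open $Z^\circ\subset Z$, over a neighborhood of whose image the map $Z\to P$ is a closed embedding of real codimension $2k-4$.

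The map $(z^d,\ z+\zeta^j\alpha^{2-d}z^{d-1},\ 0,\dots,0)$ satisfies the condition $\{\alpha,\zeta^j\alpha\}$. As $\alpha\to+\infty$, it tends to the knot $f_*=(z^d,z,0,\dots,0)$. So $\Sigma$ is not closed.

We have obtained $n$ rays in $Z$. For $j<n$, join the $j$-th ray to the $n$-th one into a path $\gamma_j:\R\to Z$. Move it into $Z^\circ$ by a perturbation that decreases rapidly at the ends. Take discs in $P$ of dimension $2k-4$, normal to $\Sigma$ along this path. Choose their radii tending to 0 at both ends, and so small that the discs meet $\Sigma$ only at their centers. Together with $f_*$ they form a singular $(2k-3)$-ball whose boundary lies in $P\setminus\Sigma$.

The value of $\xi_l$ on this boundary is, up to sign, the intersection number of $\gamma_j$ with $W_l$ in $Z$. The ends of $\gamma_j$ lie over $\Omega_j$ and $\Omega_n$. So for $l<n$ this number is $\pm1$ if $l=j$ and 0 otherwise. Thus $\xi_1,\dots,\xi_{n-1}$ are linearly independent. \hfill$\Box$

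\section{Two problems}

1. Find the exact stable range for $k=3$. By Theorem \ref{range} and Corollary \ref{cor}, the first non-trivial homology group of $(K(\infty,3),K(d,3))$ has dimension between $d-2$ and $3d$. Is it given by the formula for $N(d,k)$?

2. Does the stable main spectral sequence degenerate over $\Z$?

\end{document}
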